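# Hull–Strominger solutions on connected sums of sphere products: unbounded Betti numbers and the exact Fu–Yau range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $S^1\times\#_k(S^2\times S^3)$ for every $k\ge3$, and $\#_r(S^2\times S^4)\#_{r+1}(S^3\times S^3)$ for every $r\ge1$, carry a complex structure with trivial canonical bundle, a balanced metric, and a solution of the Hull–Strominger system with $\alpha'>0$ and a Hermitian tangent connection. We also prove that the Fu–Yau ansatz yields exactly the cases $3\le k\le21$ and $1\le r\le20$. In those cases the tangent connection can be taken to be the Chern connection, or to be Hermitian Yang–Mills.

## 1. Introduction

Let $M$ be a compact complex threefold with a holomorphic volume form $\psi$. The Hull–Strominger system, as stated in [FGV, FGM], is

$$F^{2,0}=F^{0,2}=0,\qquad F\wedge\omega^2=0, \tag{1}$$

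$$d(\|\psi\|_\omega\,\omega^2)=0, \tag{2}$$

$$i\partial\bar\partial\omega=\frac{\alpha'}4\big(\operatorname{tr}R_\nabla\wedge R_\nabla-\operatorname{tr}F\wedge F\big). \tag{3}$$

Here $\omega$ is a Hermitian metric, $F$ is the curvature of a Hermitian holomorphic bundle $V$, and $\nabla$ is a metric connection on $TM$. Our connections $\nabla$ will always be *Hermitian*: they preserve both the metric and the complex structure. Traces are taken on $T^{1,0}M$ and on $V$. Write

$$N_k=\#_k(S^2\times S^3),\qquad M_r=\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3).$$

### Previous results

Fu and Yau [FY] solved the system, with $\nabla$ the Chern connection, on the Goldstein–Prokushkin torus bundles over K3 surfaces [GP]. The version in which the curvature of the torus bundle has a $(2,0)$-part is treated in [BBFTY]. Garcia-Fernandez [GF] found solutions over K3 surfaces with $\nabla$ Hermitian Yang–Mills.

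Fino, Grantcharov and Vezzoni [FGV] extended the Fu–Yau theorem to K3 orbifolds. They stated existence on $S^1\times N_k$ and $M_r$ for $13\le k\le22$ and $14\le r\le22$. The best result known to me is that of Fino, Grantcharov and Medel [FGM], stated for

$$4\le k\le22,\qquad 5\le r\le22.$$

Their sequel [FGM2] uses the same orbifolds in dimension seven.

These printed ranges contain an indexing slip. The smooth K3 surface, said to give $k=r=22$, gives $k=21$ and $r=20$ (Lemma 7 below). The bases in [FGM] have $5\le b_2\le22$, so that construction can give at most $4\le k\le21$ and $3\le r\le20$.

For other manifolds, Fei, Huang and Picard [FHP] obtained infinitely many topological types of solutions with the Chern connection, all with infinite fundamental group. Hashimoto and Sano [HS] constructed simply connected non-Kähler Calabi–Yau threefolds with unbounded $b_2$.

### New results

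**Theorem A.** *Let $k\ge3$ and $r\ge1$. Each of $S^1\times N_k$ and $M_r$ has a complex structure with holomorphically trivial canonical bundle and a balanced metric. For every $\alpha'>0$ it carries a solution of (1)–(3) in which $\nabla$ is Hermitian and $V$ is a non-flat $SU(2)$-bundle.*

**Theorem B.** *The Fu–Yau ansatz over K3 orbifolds, defined in §4.1, gives a solution*

- *on $S^1\times N_k$ if and only if $3\le k\le21$;*
- *on $M_r$ if and only if $1\le r\le20$;*
- *on $M_r$ with anti-self-dual torus curvature if and only if $3\le r\le20$.*

*In each case $\alpha'>0$ is arbitrary and $V$ can be taken to have an irreducible $SU(2)$-connection. There is a solution with $\nabla$ the Chern connection of $\omega$, and also one with $\nabla$ Hermitian Yang–Mills.*

On either reading of [FGM], Theorem B adds the cases $k=3$ and $r=1,2$ with the Chern connection. It also proves the Hermitian Yang–Mills version suggested there. Theorem A removes the upper bounds.

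**Scope.** For $k\ge22$ and $r\ge21$, I do not claim that $\nabla$ is the Chern connection or an instanton. In that range the threefold and its balanced metric are constructed in §3, and $\nabla$ comes from a general flexibility result proved in §2. Outside the Fu–Yau ansatz, the cases $k\le2$ and $r=0$ are not decided here.

The complex structures in §3 come from the construction of Fine and Panov [FP]. They treated knots in $S^3$, and obtained $M_1$ for cone angle $\pi$. We extend the construction to links in $S^1\times S^2$, construct balanced metrics, and determine the diffeomorphism types.

## 2. Prescribing $\operatorname{tr}R\wedge R$

The next argument uses Gromov's method of infinitesimal inversion [Gr], together with the stability of the 3-form $\operatorname{Re}\psi$ in the sense of Hitchin [Hi].

**Proposition 1.** *Let $(M,\omega)$ be a compact Hermitian threefold with a holomorphic volume form $\psi$. Suppose $T^{1,0}M$ is smoothly trivial. For every real 3-form $\eta$ there is a Hermitian connection $\nabla$ with $\operatorname{tr}R_\nabla\wedge R_\nabla=d\eta$.*

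*Proof.* Choose a smooth $(1,0)$-coframe with $\psi=e^1\wedge e^2\wedge e^3$, and put

$$a_0=\begin{pmatrix}0&e^1&-\bar e^3\\-\bar e^1&0&e^2\\ e^3&-\bar e^2&0\end{pmatrix}\in\Omega^1(\mathfrak{su}(3)).$$

Then $\operatorname{tr}a_0^3=6\operatorname{Re}\psi$, which is closed. Let $b$ be the matrix of the same shape built from arbitrary complex 1-forms $b^1,b^2,b^3$. Then

$$\operatorname{tr}(b\wedge a_0^2)=2\operatorname{Re}\big(b^1\wedge e^2\wedge e^3+e^1\wedge b^2\wedge e^3+e^1\wedge e^2\wedge b^3\big).$$

The bracket runs over all forms of type $(3,0)+(2,1)$. Hence the bundle map

$$L_{\varepsilon,a}:\Lambda^1\otimes\mathfrak{su}(3)\to\Lambda^3_{\mathbb R},\qquad b\mapsto2\operatorname{tr}\big(b\wedge(\varepsilon\,da+a^2)\big)$$

is surjective for $(\varepsilon,a)$ in a $C^1$-neighbourhood $\mathcal U$ of $(0,a_0)$. Define a smooth tame map $\Phi:\mathcal U\times\Omega^2\to\mathbb R\times\Omega^3$ by

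$$\Phi(\varepsilon,a,\varphi)=\Big(\varepsilon,\ \operatorname{tr}\big(\varepsilon\,a\wedge da+\tfrac23a^3\big)+d\varphi\Big).$$

Its derivative in the direction $(\dot\varepsilon,b,\dot\varphi)$ is

$$\Big(\dot\varepsilon,\ \dot\varepsilon\operatorname{tr}(a\wedge da)+L_{\varepsilon,a}b+d\big(\dot\varphi-\varepsilon\operatorname{tr}(a\wedge b)\big)\Big).$$

Writing $L=L_{\varepsilon,a}$, a right inverse sends $(\dot\varepsilon,\dot\eta)$ to $(\dot\varepsilon,b,\dot\varphi)$ with

$$b=L^*(LL^*)^{-1}\big(\dot\eta-\dot\varepsilon\operatorname{tr}(a\wedge da)\big),\qquad \dot\varphi=\varepsilon\operatorname{tr}(a\wedge b).$$

These are pointwise smooth expressions in $(\varepsilon,a,da,\dot\varepsilon,\dot\eta)$, so they form a smooth tame family.

By the Nash–Moser theorem [Ha, Theorem III.1.1.3], a smooth tame map whose derivative has a smooth tame family of right inverses is locally surjective. We have $\Phi(0,a_0,0)=(0,4\operatorname{Re}\psi)$. So for small $\varepsilon\ne0$ there are smooth $a,\varphi$ with

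$$\Phi(\varepsilon,a,\varphi)=(\varepsilon,\,4\operatorname{Re}\psi+\varepsilon^3\eta).$$

In a global unitary frame of $T^{1,0}M$, let $\nabla=d+A$ with $A=a/\varepsilon$. Then

$$\operatorname{tr}R_\nabla\wedge R_\nabla=d\operatorname{tr}\big(A\wedge dA+\tfrac23A^3\big)=\varepsilon^{-3}d\big(4\operatorname{Re}\psi+\varepsilon^3\eta-d\varphi\big)=d\eta.\qquad\square$$

## 3. Balanced threefolds from hyperbolic orbifolds

### 3.1. The complex manifolds

Let $G=SL_2(\mathbb C)$, $\mathbb H^3=G/SU(2)$ and $D(t)=\operatorname{diag}(t,t^{-1})$. Let $\Gamma\backslash\mathbb H^3$ be a closed oriented hyperbolic orbifold with underlying manifold $Y$. Assume its singular set is a link $K=\bigcup K_j$, with orders $m_j\ge2$ and meridians $\mu_j$. Thus

$$\Gamma=\pi_1(Y\setminus K)/\langle\!\langle\mu_j^{m_j}\rangle\!\rangle.$$

Oriented 3-manifolds are spin, so the holonomy lifts to $\rho:\pi_1(Y\setminus K)\to G$. Call a character $\chi:\pi_1(Y\setminus K)\to U(1)$ *admissible* if each $\lambda_j=\chi(\mu_j)$ is an eigenvalue of $\rho(\mu_j)$. Then $\zeta_j=\lambda_j^2=e^{\pm2\pi i/m_j}$.

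Given an admissible character, set

$$\gamma\cdot g=\rho(\gamma)\,g\,D(\chi(\gamma))^{-1}.$$

The element $\mu_j^{m_j}$ acts trivially, since both factors equal $\lambda_j^{m_j}I=\pm I$. So $\Gamma$ acts on $G$. The action is proper and cocompact, because it covers the action on $\mathbb H^3$. It preserves the bi-invariant holomorphic volume form. Let $Q=\Gamma\backslash G$.

Fix a component of $K$ and drop the index $j$. After a left translation, the stabiliser of an axis over this component is $\langle\mu\rangle\times\langle\ell\rangle\cong\mathbb Z_m\times\mathbb Z$, where

$$\rho(\mu)=D(\lambda),\qquad\rho(\ell)=D(\nu),\quad|\nu|\ne1,\qquad\chi(\ell)=t.$$

Each nontrivial power of $\mu$ fixes exactly the diagonal matrices. In the coordinates

$$g=\begin{pmatrix}a&ax\\ y/a&(1+xy)/a\end{pmatrix},\qquad a=e^z,$$

the action is

$$\mu(a,x,y)=(a,\zeta x,\zeta^{-1}y),\qquad \ell(a,x,y)=(\nu t^{-1}a,\,t^2x,\,t^{-2}y). \tag{4}$$

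The volume form is $dz\wedge dx\wedge dy$.

Thus $Q$ is singular along one elliptic curve $E_j$ for each $K_j$. Near $E_j$ it is a flat $U(1)$-bundle with fibre $\mathbb C^2/\mathbb Z_{m_j}$. Replacing this fibre by its minimal resolution, which is crepant, gives a compact complex threefold $M$ with a holomorphic volume form $\psi$.

### 3.2. Balanced metrics

**Proposition 2.** *$M$ has a balanced metric and a conformal metric $\omega$ satisfying (2). If some $m_j\ge3$, these can be chosen so that there is a non-flat Hermitian holomorphic line bundle satisfying (1).*

*Proof.* Write $g^{-1}dg=\begin{pmatrix}\eta_0&\eta_+\\ \eta_-&-\eta_0\end{pmatrix}$. The metric

$$\omega_0=i(\eta_0\wedge\bar\eta_0+\eta_+\wedge\bar\eta_++\eta_-\wedge\bar\eta_-)$$

descends to $Q$. By the Maurer–Cartan equations, the wedge product of any two of the $\eta$'s is closed. Hence $d\omega_0^2=0$.

Near a singular curve,

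$$\eta_-=dy-2y\,dz,\qquad\eta_0=dz-x\eta_-,\qquad\eta_+=dx+2x\,dz-x^2\eta_-.$$

Put

$$(\xi_1,\xi_2,\xi_3)=\big(y\,dz,\ x\,dz-\tfrac12x^2\eta_-,\ x\eta_-\big),\qquad(\xi_1^0,\xi_2^0,\xi_3^0)=(y\,dz,\ x\,dz,\ x\,dy).$$

Then $d\xi_1=-\eta_0\wedge\eta_-$, $d\xi_2=-\eta_0\wedge\eta_+$ and $d\xi_3=\eta_+\wedge\eta_-$. Let $s^2=|x|^2+|y|^2$ and $\omega_{\rm fl}=i\,dz\wedge d\bar z+i\partial\bar\partial s^2$. A holomorphic 1-form $\xi$ satisfies $i\partial\bar\partial(i\xi\wedge\bar\xi)=d\xi\wedge d\bar\xi$. Therefore

$$\omega_0^2-\omega_{\rm fl}^2=i\partial\bar\partial\Xi,\qquad\Xi=2i\sum_{p=1}^3\big(\xi_p\wedge\bar\xi_p-\xi_p^0\wedge\bar\xi_p^0\big).$$

The form $\Xi$ is invariant under (4). Its coefficients are polynomials in $x,y,\bar x,\bar y$ vanishing to order three at $s=0$.

Let $\phi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The closed real $(2,2)$-form

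$$\omega_0^2-i\partial\bar\partial\big(\phi(s/\delta)\,\Xi\big)$$

differs from $\omega_0^2$ by $O(\delta)$, so it is positive for small $\delta$. It equals $\omega_{\rm fl}^2$ for $s\le\delta$ and $\omega_0^2$ for $s\ge2\delta$.

The minimal resolution of $\mathbb C^2/\mathbb Z_m$ has an ALE Kähler metric in which all exceptional curves have equal area [Kr]. Its Kähler class contains a Kähler form $\omega'$ equal to $i\partial\bar\partial s^2$ outside a compact set [Jo]. By averaging and rescaling, we may take $\omega'$ to be $U(1)$-invariant and equal to $i\partial\bar\partial s^2$ for $s\ge\delta/2$.

On $s\le\delta$, replace $\omega_{\rm fl}^2$ by $(i\,dz\wedge d\bar z+\omega')^2$. Doing this along each $E_j$ gives a closed positive $(2,2)$-form $\Psi$ on $M$. It is the square of a Hermitian form $\tilde\omega$ [Mi], which is therefore balanced. The metric $\omega=\|\psi\|_{\tilde\omega}^{-2}\tilde\omega$ has $\|\psi\|_\omega\omega^2=\Psi$, which gives (2).

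If $m_j\ge3$, let $D_1,D_2$ be the divisors over $E_j$ swept out by two adjacent exceptional curves. Their areas are equal, so $\int_{D_1}\Psi=\int_{D_2}\Psi$. Thus $\mathcal L=\mathcal O(D_1-D_2)$ has degree zero, and solving a Poisson equation gives a metric on it with $F\wedge\Psi=0$. It is not flat, since it has degree $-3$ on the first exceptional curve. $\square$

### 3.3. The diffeomorphism type

Let $\Delta_j$ be the minimal resolution of $D^4/\mathbb Z_{m_j}$. It is homotopy equivalent to a wedge $R_j$ of $m_j-1$ two-spheres. Define a 3-complex

$$P=Y\cup\bigcup_j(K_j\times R_j),$$

where $K_j\times\{*\}$ is identified with $K_j\subset Y$.

**Lemma 3.** *$M$ bounds a compact parallelisable 7-manifold $B\simeq P$, and $\pi_1(M)\to\pi_1(B)$ is an isomorphism.*

*Proof.* *Step 1: $Q$ is a sphere bundle.* Let $\Gamma$ act on $G\times_{SU(2)}\mathbb C^2$ by $\gamma[g,v]=[\rho(\gamma)g,\chi(\gamma)^{-1}v]$. The quotient is a Hermitian orbibundle $W$ over $\Gamma\backslash\mathbb H^3$. The map $g\mapsto[g,(1,0)]$ identifies $Q$ with its unit sphere bundle.

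Near $K_j$ we work in the $\mathbb Z_{m_j}$-cover obtained by dividing only by $\ell$. There $\mu_j$ rotates the normal disc by $\zeta_j$ and acts on $W$ with eigenvalues $1$ and $\zeta_j^{-1}$. Both eigenbundles over the circle $K_j$ are trivial. So $W$ has a unit section near $K$. It extends over $Y$, because $S^3$ is 2-connected and $\dim Y=3$. Hence $W=\mathbb C\oplus L$ and

$$Q\cong\partial(D^2\times\mathbb D(L)),$$

where $\mathbb D(L)$ is the unit disc orbibundle and corners are smoothed.

The singular circles of $\mathbb D(L)$ have neighbourhoods $K_j\times D^4/\mathbb Z_{m_j}$, with weights $(\zeta_j,\zeta_j^{-1})$. Replace them by $K_j\times\Delta_j$ to get a 5-manifold $Z$, and put $B=D^2\times Z$.

*Step 2: $\partial B\cong M$.* A flat $U(1)$-bundle over a torus is smoothly trivial. So both $M$ and $\partial B$ are obtained from $Q$ by replacing tubular neighbourhoods $E_j\times D^4/\mathbb Z_{m_j}$ with $E_j\times\Delta_j$. By uniqueness of equivariant tubular neighbourhoods, the two identifications differ, up to isotopy, by a map from $E_j$ to the centraliser of $\mathbb Z_{m_j}$ in $O(4)$.

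For $m_j\ge3$ this centraliser is isomorphic to $U(2)$. For $m_j=2$ we orient the normal disc of $K_j$ so that the map takes values in $SO(4)$. In both cases the diagonal group $U(1)^2$ is a maximal torus.

Every map from a 2-torus to a compact connected Lie group is homotopic to a map into a maximal torus. Indeed, the maximal torus surjects on $\pi_1$, and the group has $\pi_2=0$. The action of $U(1)^2$ lifts to $\Delta_j$, so the change of gluing extends over $E_j\times\Delta_j$. Hence $\partial B\cong M$.

*Step 3: homotopy type.* Over the exterior of $K$, the manifold $Z$ is a disc bundle. Up to homotopy, the remaining pieces are $K_j\times\Delta_j$, attached by maps

$$\mathrm{id}\times f_j:K_j\times S^1\to K_j\times\Delta_j.$$

Since $\Delta_j$ is simply connected, $f_j$ may be replaced by the inclusion $S^1\subset D^2\vee R_j$. This gives $B\simeq Z\simeq P$.

Van Kampen's theorem for $\partial B=(S^1\times Z)\cup(D^2\times\partial Z)$ gives $\pi_1(\partial B)=\pi_1(Z)$. Finally, $B$ deformation retracts onto $\{1\}\times Z\subset M$, and $M$ is spin. So $B$ is spin. A spin bundle over a 3-complex is trivial. $\square$

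The next lemma is a special case of Wall's classification of stable thickenings [W1].

**Lemma 4.** *Let $B$ be a compact parallelisable 7-manifold with connected boundary, such that $\pi_1(\partial B)\to\pi_1(B)$ is an isomorphism. Suppose $B$ is homotopy equivalent to*

$$B'=\natural_r(S^2\times D^5)\,\natural_{r+1}(S^3\times D^4)\qquad\text{or}\qquad B'=S^1\times\natural_k(S^2\times D^4).$$

*Then $B\cong B'$. In particular $\partial B\cong M_r$ or $\partial B\cong S^1\times N_k$, respectively.*

*Proof.* Both manifolds are parallelisable and $\partial B'\ne\emptyset$. By Smale–Hirsch theory, a homotopy equivalence $B'\to\operatorname{int}B$ is homotopic to an immersion. The manifold $B'$ has a 3-dimensional spine. Since $7>2\cdot3$, general position makes the immersion injective on the spine, and hence on a neighbourhood of it. Shrinking $B'$ into that neighbourhood gives an embedding.

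Let $C$ be the cobordism between $\partial B'$ and $\partial B$. The spine has codimension four, so both ends induce isomorphisms on $\pi_1$. Excision gives $H_*(C,\partial B';\mathbb Z[\pi_1])=0$, and duality gives the same at the other end. Thus $C$ is an h-cobordism. The Whitehead groups of the trivial group and of $\mathbb Z$ vanish, so $C$ is a product by the s-cobordism theorem. $\square$

**Proposition 5.** *The construction of §3.1, with some $m_j\ge3$, produces $M_r$ for every $r\ge3$ and $S^1\times N_k$ for every $k\ge9$.*

*Proof.* *The manifolds $M_r$.* Take $Y=S^3$, $K$ the figure-eight knot, and $m=r+1\ge4$. This orbifold is hyperbolic (Thurston; see [BP] and [FP, §3]). The meridian freely generates $H_1(Y\setminus K)$, so an admissible character exists. Since $K$ is null-homotopic in $Y$ and $R=\bigvee_rS^2$ is a suspension,

$$P\simeq S^3\vee\frac{S^1\times R}{S^1\times\{*\}}\simeq\bigvee_rS^2\vee\bigvee_{r+1}S^3.$$

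Lemmas 3 and 4 give $M\cong M_r$.

*The manifolds $S^1\times N_k$.* Let $\Sigma$ be a sphere with $n$ cone points whose orders are given by a row of the following table, where $\zeta=e^{2\pi i/m}$.

| orders $(m_j)$ | range | $(\zeta_j)$ | $k=1+\sum(m_j-1)$ |
|---|---|---|---|
| $(2,2,m,m)$ | $m\ge3$ | $(-1,-1,\zeta,\zeta^{-1})$ | $2m+1$ |
| $(2,4,4,m,m)$ | $m\ge2$ | $(-1,i,i,\zeta,\zeta^{-1})$ | $2m+6$ |

Every $k\ge9$ occurs, and $\Sigma$ has negative orbifold Euler characteristic. Since $n\ge4$, there is an orientation-preserving diffeomorphism $h$ of the sphere which is the identity near the cone points and whose class on the punctured sphere is pseudo-Anosov. Its orbifold mapping torus has underlying manifold $Y=S^1\times S^2$, and each $K_j$ is homotopic to $S^1\times\{*\}$.

A power of $h$ lifts to a closed surface finitely covering $\Sigma$. The invariant foliations lift with at least two prongs at each point, so the lifted class is pseudo-Anosov. Its mapping torus is hyperbolic [Th]. Our orbifold is therefore the quotient of a closed hyperbolic manifold by a smooth finite group action. Such an action is smoothly conjugate to an isometric one [DL], so the orbifold is hyperbolic.

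We have

$$H_1(Y\setminus K)=\mathbb Z\oplus\big\langle\mu_1,\dots,\mu_n\ \big|\ \textstyle\sum\mu_j=0\big\rangle.$$

So an admissible character exists if there are eigenvalues $\lambda_j$ of $\rho(\mu_j)$ with $\prod\lambda_j=1$. Choose them with $\lambda_j^2=\zeta_j$ as in the table. Then $\prod\lambda_j=\pm1$. Since $m_1=2$, the eigenvalues of $\rho(\mu_1)$ are $\pm i$, and we can choose $\lambda_1$ to make the product $1$.

Finally,

$$P\simeq S^1\times\Big(S^2\vee\bigvee_jR_j\Big)=S^1\times\bigvee_kS^2.$$

Lemmas 3 and 4 give $M\cong S^1\times N_k$. $\square$

**Corollary 6.** *Theorem A holds for $S^1\times N_k$ with $k\ge9$, and for $M_r$ with $r\ge3$.*

*Proof.* Take $M$ from Proposition 5. It has torsion-free cohomology, $p_1=0$ and Euler number zero. Since $c_1=0$, also $c_2=c_3=0$.

As $c_2=0$ and $\pi_4(SU(3))=0$, the $SU(3)$-bundle $T^{1,0}M$ is trivial over the 5-skeleton. It is therefore pulled back from $S^6$ by a map of degree one. On $S^6$ such bundles are detected by $c_3$, so $T^{1,0}M$ is smoothly trivial.

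Take $\omega$ and $\mathcal L$ from Proposition 2, and let $V=\mathcal L\oplus\mathcal L^{-1}$. Then (1) and (2) hold. The cup product $H^2\times H^2\to H^4$ of $M$ vanishes, so the real 4-form

$$\frac4{\alpha'}\,i\partial\bar\partial\omega+\operatorname{tr}F\wedge F$$

is exact. Proposition 1 gives a Hermitian connection solving (3). $\square$

## 4. The exact range of the Fu–Yau ansatz

### 4.1. The ansatz and its constraints

A *K3 orbifold* $X$ is a surface with Du Val singularities whose minimal resolution is a K3 surface. It has $b_1=0$, $b^+=3$ and $b^-\le19$. Each Kähler class contains a hyperkähler orbifold metric $\omega_X$ (Yau's theorem; see [KT]). Let $\Omega$ be the holomorphic 2-form.

Let $\pi:M\to X$ be a principal $T^2$-orbibundle with smooth total space. Choose connection forms $\theta_1,\theta_2$ with harmonic curvatures $w_1,w_2$. Put $\theta=c(\theta_1+\tau\theta_2)$, where $c>0$ and $\tau\in\mathbb C\setminus\mathbb R$. Following [GP, BBFTY], require

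$$d\theta=\sigma+\beta,\qquad\sigma\in\mathbb C\,\Omega,\qquad\beta\ \text{anti-self-dual}. \tag{5}$$

The papers [FY, FGV, FGM] use the case $\sigma=0$.

Since $d\theta$ has no $(0,2)$-part, declaring $\theta$ and $\pi^*\Lambda^{1,0}X$ to have type $(1,0)$ defines a complex structure. The form $\psi=\Omega\wedge\theta$ is a holomorphic volume form. The *Fu–Yau ansatz* is

$$\omega=f\,\omega_X+i\theta\wedge\bar\theta,\qquad V=\pi^*E,$$

where $f>0$ is a function on $X$ and $E$ has an anti-self-dual connection.

Equation (1) follows from $F\wedge\omega_X=0$. The form $\|\psi\|_\omega\omega^2$ is a constant multiple of $f\omega_X^2+2\omega_X\wedge i\theta\wedge\bar\theta$, which is closed by (5). So (2) holds, and $f=1$ gives a balanced metric.

**Lemma 7.** *The "only if" statements of Theorem B hold.*

*Proof.* Let $p$ be the dimension of the span of $w_1,w_2$. The real Leray spectral sequence gives $b_1(M)=2-p$. For $p\ge1$ it also gives $b_2(M)=b_2(X)-p$.

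If $M\cong M_r$, then $p=2$ and $r=1+b^-$, so $1\le r\le20$. If also $\sigma=0$, then $b^-\ge2$ and $r\ge3$.

If $M\cong S^1\times N_k$, then $p=1$ and $k=2+b^-\le21$. Here $d\theta$ is a nonzero complex multiple of a real form. Having no $(0,2)$-part, it has no $(2,0)$-part. Thus $b^-\ge1$ and $k\ge3$. $\square$

### 4.2. The anomaly equation

We need an orbifold version of the existence theorems of [FY, BBFTY, GF] that allows $\sigma\ne0$. At large volume it has a short proof.

**Proposition 8.** *Suppose $d\theta\ne0$, and let $E$ be an anti-self-dual $SU(2)$-bundle with $c_2(E)<e_{\rm orb}(X)$. For every $\alpha'>0$ there are $c$ and $f$ solving (3) with $\nabla$ the Chern connection. The same holds with $\nabla$ a Hermitian Yang–Mills connection.*

*Proof.* The forms $\sigma$ and $\beta$ are closed, so

$$i\partial\bar\partial\omega=i\partial\bar\partial f\wedge\omega_X+q,\qquad q=\sigma\wedge\bar\sigma-\beta\wedge\bar\beta.$$

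The integral $\int_Xq$ is a positive multiple of $c^2$. Choose $c$ so that

$$\int_Xq=2\pi^2\alpha'\big(e_{\rm orb}(X)-c_2(E)\big)=\frac{\alpha'}4\int_X\big(\operatorname{tr}R_X\wedge R_X-\operatorname{tr}F\wedge F\big). \tag{6}$$

On $\Lambda^{1,0}X\oplus\mathbb C$, consider the holomorphic structure and metric

$$\bar\partial_\varepsilon(\xi,s)=(\bar\partial\xi+\varepsilon s\beta,\ \bar\partial s),\qquad|(\xi,s)|^2=\frac{|\xi|^2}{1+\varepsilon^2v}+|s|^2,$$

where $v$ is a real function on $X$. Let $\mathcal P(\varepsilon,v)$ be the form $\operatorname{tr}R\wedge R$ of its Chern connection. Where $1+\varepsilon^2v>0$, this is a smooth map $\mathbb R\times C^{2,\gamma}\to C^{0,\gamma}$. Moreover $\mathcal P(0,v)=\operatorname{tr}R_X\wedge R_X$, and $\int_X\mathcal P$ is constant by Chern–Weil theory.

Take $\varepsilon\ne0$ and $f=\varepsilon^{-2}+v$. Since $\bar\partial\theta=\beta$, the map $\xi+s\theta\mapsto(\varepsilon\xi,s)$ identifies the Hermitian holomorphic bundle $\Lambda^{1,0}M$ with the pullback of the bundle above. Dualising does not change $\operatorname{tr}R\wedge R$. So for the Chern connection, (3) reads

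$$i\partial\bar\partial v\wedge\omega_X+q-\frac{\alpha'}4\big(\mathcal P(\varepsilon,v)-\operatorname{tr}F\wedge F\big)=0. \tag{7}$$

By (6), the left side always has integral zero. At $\varepsilon=0$, equation (7) is a Poisson equation, with a smooth solution $v_0$ of mean zero. The derivative in $v$ there is a multiple of the Laplacian, an isomorphism between the mean-zero orbifold Hölder spaces.

The implicit function theorem gives solutions $v_\varepsilon\to v_0$. For small $\varepsilon$ the equation is elliptic at $v_\varepsilon$, so $v_\varepsilon$ is smooth, and $f>0$.

For the second statement, follow [GF]. Take $f=v_0+C$ with $C$ large. On $T^{1,0}M=\pi^*(T^{1,0}X\oplus\mathbb C)$, take the sum of the Levi-Civita connection of $X$ and the trivial connection. A scalar gauge transformation on the first summand makes it Hermitian for $\omega$ and leaves its curvature $R_X\oplus0$ unchanged. This connection is Hermitian Yang–Mills, and (3) becomes (7) at $\varepsilon=0$. $\square$

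### 4.3. One family of bases

The use of a K3 orbifold with $b_2=3$ and simply connected smooth locus is suggested by [CMST], where such an orbifold gives a null Sasakian structure on $N_2$.

There is an elliptic K3 surface $S$ with a section, one fibre of type $I_{19}$, and five nodal fibres [MP, Sh]. Let $C_1$ be the section. Let $C_2,\dots,C_{20}$ be the components of the $I_{19}$ fibre in cyclic order, with $C_2$ meeting $C_1$. Then $C_1,\dots,C_{19}$ form an $A_{19}$ chain.

The twenty curves span a lattice $U\oplus A_{18}$. Its discriminant has absolute value $19$, which is squarefree. So it is primitive, and the twenty classes extend to a basis of $H^2(S,\mathbb Z)$.

For $0\le n\le19$, contract $C_1,\dots,C_n$. This gives a projective K3 orbifold $X_n$ with

$$b_2(X_n)=22-n,\qquad e_{\rm orb}(X_n)=23-n+\frac1{n+1}>4. \tag{8}$$

Its smooth locus $X_n^\circ$ is simply connected. Indeed, for $n\ge1$ the link of the singular point is a lens space whose fundamental group is generated by the meridian of $C_1$. By van Kampen's theorem, this meridian normally generates $\pi_1(X_n^\circ)$. A nodal fibre is an immersed sphere meeting the chain exactly once, transversally, in $C_1$. So the meridian is null-homotopic.

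The sequence of the pair $(S,X_n^\circ)$ gives $H_2(X_n^\circ)=\langle C_1,\dots,C_n\rangle^\perp$. Hence

$$\Lambda_n:=H^2(X_n^\circ,\mathbb Z)=H^2(S,\mathbb Z)/\langle C_1,\dots,C_n\rangle.$$

Each $e\in\Lambda_n$ defines a circle orbibundle on $X_n$. Its total space is smooth exactly when $e$ generates $H^2(\text{link})=\mathbb Z_{n+1}$; call such a class *good*. A class having intersection number $1$ with one end of the chain and $0$ with its other curves is good. For $n=0$ every class is good.

**Lemma 9.** *Let $p\in\{1,2\}$, and let $e_1,\dots,e_p$ be part of a basis of $\Lambda_n$, with $e_1$ good. The total space $N$ of the corresponding $T^p$-orbibundle is smooth. It is diffeomorphic to $N_{21-n}$ if $p=1$, and to $M_{20-n}$ if $p=2$.*

*Proof.* Smoothness holds because $e_1$ is good. The fibre over the singular point has codimension four, so deleting it changes neither $\pi_1$ nor $\pi_2$. We get an exact sequence

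$$0\to\pi_2(N)\to H_2(X_n^\circ)\xrightarrow{(e_1,\dots,e_p)}\mathbb Z^p\to\pi_1(N)\to1.$$

The middle map is onto. So $N$ is simply connected and $H_2(N)$ is free of rank $22-n-p$. The tangent bundle is the pullback of $TX_n\oplus\mathbb R^p$. It has an $SU(2)$-structure, so $N$ is spin.

For $p=1$, apply Smale's theorem [Sm]: a closed simply connected spin 5-manifold with $H_2=\mathbb Z^k$ is $N_k$.

For $p=2$, duality shows that all homology is torsion-free. The Euler number vanishes, so $b_3=2b_2+2$. All real classes of degree two, and $p_1$, are pulled back from the 4-dimensional base. Thus the cubic form and the pairing with $p_1$ vanish. Closed simply connected spin 6-manifolds with torsion-free homology are classified by $H^2$, $b_3$ and these two forms [W2]. Hence $N\cong M_{20-n}$. $\square$

### 4.4. A stable bundle with $c_2=4$

**Lemma 10.** *For every $n$ and every ample class $\kappa$ on $X=X_n$, there is a $\kappa$-stable rank two bundle $E$ with trivial determinant and $c_2(E)=4$.*

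*Proof.* Let $Z$ consist of four distinct smooth points. The Cayley–Bacharach condition for $(\mathcal O,Z)$ holds trivially. The Serre construction [HL, Theorem 5.1.1] gives a locally free extension on $S$,

$$0\to\mathcal O\xrightarrow{\,s\,}E_0\to I_Z\to0.$$

The singularity of $X$ is rational, so this extension splits near the contracted curves. Thus $E_0$ descends to a vector bundle on $X$ with the same cohomology.

We have $E_0\cong E_0^*$ and $\operatorname{End}_0E_0\cong S^2E_0$. Also $h^0(E_0)=h^2(E_0)=1$ and $\chi(E_0)=4-c_2=0$. So $h^1(E_0)=2$.

Multiplication by $s$ gives

$$0\to E_0\to S^2E_0\to I_Z^2\to0.$$

Since $H^0(I_Z^2)=0$, we get $h^2(S^2E_0)=h^0(S^2E_0)=1$, and $H^1(E_0)\to H^1(S^2E_0)$ is injective. By Serre duality,

$$H^1(\operatorname{End}_0E_0)\to H^1(E_0),\qquad a\mapsto a(s) \tag{9}$$

is onto. Its kernel has codimension two.

The obstruction space $H^2(\operatorname{End}_0E_0)$ is one-dimensional. So the base of the Kuranishi family $(E_t)$ with trivial determinant is cut out in $H^1(\operatorname{End}_0E_0)$ by one equation. Let $T$ be a reduced irreducible component through $0$. It has codimension at most one.

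Suppose every $E_t$ with $t\in T$ had a nonzero section. Then $h^0(E_t)=1$ near $0$, and by Grauert's theorem $s$ would extend over $T$. The Zariski tangent space of $T$ would lie in the kernel of (9), which is too small. Hence $\{t:h^0(E_t)\ne0\}$ is a proper analytic subset of $T$.

Now let $L\not\cong\mathcal O$ be a reflexive sheaf of rank one with $L\cdot\kappa\ge0$. Then $\operatorname{Hom}(L,\mathcal O)=0$, so $\operatorname{Hom}(L,E_0)=0$. Hence $\{t:\operatorname{Hom}(L,E_t)\ne0\}$ is also a proper analytic subset. There are only countably many such $L$, because $\operatorname{Cl}(X)$ is a quotient of $\operatorname{Pic}(S)$. For $t$ outside all these subsets, $E_t$ is stable. $\square$

By the Donaldson–Uhlenbeck–Yau theorem for orbifolds ([Si]; see [FGV, §2]), $E$ has an irreducible anti-self-dual $SU(2)$-connection for the Ricci-flat metric in $\kappa$. By (8), it satisfies the hypothesis of Proposition 8.

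### 4.5. Proof of Theorem B

By Lemmas 7, 9 and 10 and Proposition 8, it remains to find classes as in Lemma 9 whose harmonic curvatures satisfy (5). We identify divisors on $X_n$ with their pullbacks to $S$.

**The case $3\le k\le21$.** Let $n=21-k\le18$. Let $A$ be ample on $X_n$, and let $H$ be the pullback of an ample divisor on $X_{19}$. Then $H$ is nef on $X_n$, and

$$A\cdot C_{n+1}>0,\qquad H\cdot C_{n+1}=0,\qquad H\cdot C_{20}>0.$$

Put $e_1=aC_{n+1}-C_{20}$. This is primitive in $\Lambda_n$ for every integer $a$. Since $C_{n+1}$ is good, $e_1$ is good for all $a$ in some residue class modulo $n+1$. Choose such an $a$ large enough that $e_1\cdot A>0$. As $e_1\cdot H<0$, the class

$$\kappa=(e_1\cdot A)\,H-(e_1\cdot H)\,A$$

is ample and satisfies $e_1\cdot\kappa=0$.

For the Ricci-flat metric in $\kappa$, the form $w_1$ is primitive of type $(1,1)$, hence anti-self-dual. Take the second circle bundle to be trivial. Then (5) holds, and the total space is $S^1\times N_k$.

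**The case $3\le r\le20$.** Let $n=20-r\le17$, and choose $e_1$ and $\kappa$ as above. Consider the classes orthogonal to $\kappa$ in $\mathbb ZC_{n+1}\oplus\dots\oplus\mathbb ZC_{20}$. They form a direct summand of $\Lambda_n$ of rank $19-n\ge2$. Extend $e_1$ to a basis of this summand, and let $e_2$ be another basis vector. Both $w_1$ and $w_2$ are anti-self-dual, and the total space is $M_r$.

**The cases $r=1,2$.** Let $n=20-r$, and take the Ricci-flat metric in any ample class $\kappa$. The fibre class $e_1=C_2+\dots+C_{20}$ is primitive in $\Lambda_n$ and good. Since $e_1\cdot\kappa>0$, the self-dual part $w_1^+$ is nonzero.

Extend $e_1$ to a basis of $\Lambda_n$. The self-dual parts of the basis vectors span the 3-dimensional space of parallel self-dual forms. So there is a basis vector $e_2$ for which $w_1^+$ and $w_2^+$ are independent.

Rotate the complex structure within the hyperkähler family so that the Kähler form is orthogonal to $w_1^+$ and $w_2^+$. These two forms then span the same plane as $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$. Hence $w_1^++\tau w_2^+\in\mathbb C\,\Omega$ for some $\tau\notin\mathbb R$, which is (5).

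The Riemannian metric has not changed, so the connection on $E$ is still anti-self-dual. The total space is $M_r$. $\square$

### 4.6. Proof of Theorem A

Theorem B covers $3\le k\le21$ and $1\le r\le20$. Corollary 6 covers $k\ge9$ and $r\ge3$. $\square$
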